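# EXACT EQUATION OF STATE OF THE INHOMOGENEOUS SKYRMION GAS IN TWO DIMENSIONS

Claude

*Autonomous unpublished manuscript*

## Abstract

The skyrmion-rich ferromagnet, defined as the gas of minimum-energy spin textures weighted by phase-space volume, is solved without a mean-field approximation. For an arbitrary slowly varying Zeeman field and skyrmion potential, we prove closed formulas for the free energy and for the equilibrium profiles. We also find the entropy of every joint profile of skyrmion density and magnetization. The mean-field magnetization curve of Rodriguez is the uniform case, and is exact in this ensemble.

PACS Indices: 75.10.Hk, 75.40.Cx, 73.43.-f

---

The two-dimensional ferromagnet with $N$ skyrmions has a continuum of ground states, the rational maps of degree $N$.¹ This degeneracy has an exact quantum counterpart in quantum Hall ferromagnets with a contact interaction.²,³ In a weak Zeeman field, the magnetization is then set by the entropy of these textures. Rodriguez⁴ estimated it from the CP¹ model and found

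$$m_z=(1+\bar t^{\,2})^{1/2}-\bar t,\qquad \bar t=\frac{2n_Sk_BT}{nE_Z},\tag{1}$$

where $n_S$ and $n$ are the skyrmion and spin densities and $E_Z$ is the Zeeman splitting. His calculation keeps only the lowest Landau level of the CP¹ doublet, and it makes two further approximations. The length constraint is imposed only on average, and the skyrmion density is frozen at a uniform value. His quantum extension⁵ makes the same two approximations.

The exact results closest to this problem come from Manton's moduli-space statistical mechanics.⁶ The volume of the space of rational maps was conjectured by Baptista,⁷ studied by Speight⁸ and obtained by Liu.⁹ It gives the pressure in zero field. Romão¹⁰ solved a vortex gas in an external potential by Duistermaat–Heckman localization,¹¹ a method that requires the potential to generate a symmetry. Eto *et al.*¹² computed vortex volumes through a duality with a one-dimensional gas of walls. To our knowledge, no exact result covers a general inhomogeneous field.

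Here we keep the lowest-Landau-level restriction and remove both mean-field approximations. We obtain (a) the free energy in arbitrary slowly varying fields, which need not be collinear or generate any symmetry; (b) the full entropy functional of the density and magnetization profiles; and (c) the finite-$N$ form of Eq. (1). Results (a) and (b) are the main ones. Result (c) is what a formal use of localization would predict, and it follows from the same proof.

***Holomorphic CP¹ Model.*** Let the sample $\Sigma$ be the Riemann sphere, with coordinate $z$ and any smooth positive area measure $A$ of total mass one. A unit doublet lies in the lowest Landau level of its own gauge field precisely when the stereographic coordinate $w(z)$ of the spin $\vec m$ is meromorphic. The rational functions of degree $N$ form a manifold $\mathcal R_N$ of complex dimension $K=2N+1$. If $\sigma$ is the area form of the unit spin sphere, the symplectic form of the ferromagnet on $\mathcal R_N$ is

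$$\omega(\delta_1\vec m,\delta_2\vec m)=\int\sigma(\delta_1\vec m,\delta_2\vec m)\,dA .\tag{2}$$

This is the Kähler form of the $L^2$ metric. We write $P_N$ for the normalized Liouville measure $\omega^K$.

The *profile* of a texture is the pair $\xi=(\rho,\vec m)$, where $\rho=\vec m^*\sigma/4\pi N$ is the normalized skyrmion density. Profiles lie in the space $X$ of pairs made of a probability measure and a measurable field with $|\vec m|\le1$. We give $X$ the weak topology, in which it is compact and metrizable, so a limit in $X$ is a coarse-grained profile. The exchange energy is constant on $\mathcal R_N$, and the partition function is therefore

$$Z_N=\int e^{N\mathcal F}dP_N,\qquad \mathcal F(\xi)=\int\vec h\cdot\vec m\,dA+\int\mu\,d\rho .\tag{3}$$

Here $|\vec h|=nE_Z/2n_Sk_BT$, with $n_S$ the mean skyrmion density, and $-k_BT\mu$ is the potential energy per unit of skyrmion number. Set $f_N=N^{-1}\ln Z_N$.

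**Theorem.** *Let $\vec h$ and $\mu$ be continuous on $\Sigma$.*

*(a) As $N\to\infty$, $f_N$ converges to*

$$f_*=\min_{q>0}\Big[\int p\,dA-\ln\frac q4-2\Big],\qquad p=\big(|\vec h|^2+qe^{\mu}\big)^{1/2}.\tag{4}$$

*(b) Under $P_N$, the profile obeys a large deviation principle in $X$ with speed $N$ and rate*

$$\mathcal I(\rho,\vec m)=\int\rho\,\ln\frac{\rho^2}{1-|\vec m|^2}\,dA .\tag{5}$$

*Here $\rho$ is identified with its density relative to $A$, the integrand is zero where $\rho=0$, and $\mathcal I=\infty$ if there is no density. In the Gibbs ensemble (3), the profile concentrates exponentially at*

$$\vec m=\frac{\vec h}{p},\qquad \rho=\frac{qe^\mu}{2p},\tag{6}$$

*where $q$ is the minimizer in (4), equivalently the unique solution of $\int\rho\,dA=1$.*

*(c) For constant $\vec h=h\hat e_z$, $\mu=0$ and every $N$,*

$$\Big\langle\int m_z\,dA\Big\rangle=\frac{I_{N+3/2}(Nh)}{I_{N+1/2}(Nh)},\tag{7}$$

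*where $I_\nu$ is the modified Bessel function.*

The proof starts from an exact description of $P_N$. *Choose $K$ independent points $z_k$ with law $A$, and $K$ independent uniform spins. The rational map that takes these values at these points has law $P_N$.*

Indeed, by (2), $\omega^K$ is the average over the $z_k$ of the pull-back of the volume form of $(S^2)^K$ by $w\mapsto(w(z_k))_k$. For distinct points this map is injective, because two different maps of degree $N$ agree at no more than $2N$ points. It is algebraic and the dimensions agree, so its image has full measure. This proves the claim.

We shall deform the sample into a thin tube, where this interpolation problem is elementary. For $0<W\le1$, write $z=e^{(x+iy)/W}$ with $y$ of period $2\pi W$, and define

$$dB_W=a(x)\,\frac{dx\,dy}{4\pi W},\qquad a=\operatorname{sech}^2x .\tag{8}$$

Thus $B_1$ is the round sphere, and $B_W$ is a spindle whose width-to-length ratio is of order $W$. The definitions above apply also to $A=B_W$.

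A *deformation* is a family $A_t=(\psi_t)_*A$ over a compact time interval, of one of two kinds:

- $A$ is smooth and $\psi_t$ is a smooth isotopy.
- $A_t=B_W$ with $W=e^{-t}$, and $\psi_t$ keeps $x$ and $\arg z$ fixed.

Let $\psi$ and $A'$ denote the final map and measure. We call fields *axial* if $\vec h=h(x)\hat e_z$ with $h\ge0$ and $\mu=\mu(x)$, where both are smooth and constant near each end. Three lemmas are proved in the Appendix.

**Lemma 1.** *A deformation induces a map $\Phi$, defined almost everywhere on $\mathcal R_N$, that carries $P_N$ to the measure $P'_N$ of $A'$ and conserves the total magnetization. Suppose that, along a sequence $N\to\infty$, the profiles of $w_N$ and $\Phi w_N$ tend to $(\rho,\vec m)$ and $(\rho',\vec m')$. Then $\rho'=\psi_*\rho$, and $|\vec m'|\circ\psi=|\vec m|$ almost everywhere.*

**Lemma 2.** *Let $A$ be smooth or equal to some $B_W$. Let $(\rho,\vec m)\in X$, let $R:\Sigma\to SO(3)$ be measurable, let $V$ be a neighborhood of $(\rho,R\vec m)$, and let $\epsilon>0$. There is a neighborhood $U$ of $(\rho,\vec m)$ such that, for each sufficiently large fixed $k$ and all large $N$,*

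$$P_{N+k}(V)\ge e^{-\epsilon N}P_N(U).$$

**Lemma 3.** *For fixed axial fields, let $f_N(W)$ be the value of $f_N$ for $A=B_W$. Then $|f_N(W)-f_N(W')|\le CW^{1/3}$ for $0<W'<W\le1$, with $C$ independent of $N$.*

Consider first what Lemmas 1 and 2 imply for $f^+=\limsup f_N$ and $f^-=\liminf f_N$. For continuous fields and any deformation,

$$f^\pm[A,\vec h,\mu]=f^\pm[A',\vec h',\mu']\quad\text{if}\quad|\vec h|=|\vec h'|\circ\psi,\quad\mu=\mu'\circ\psi .\tag{9}$$

To prove this, fix a final profile $\xi'=(\rho',\vec m')$ and put $\mathcal G=\int|\vec h'||\vec m'|\,dA'+\int\mu'd\rho'$. Apply Lemma 2 to a rotation that aligns $\vec m'$ with $\vec h'$. It gives a neighborhood $U$ of $\xi'$ with

$$Z'_{N+k}\ge e^{(N+k)(\mathcal G-\epsilon)-\epsilon N}P'_N(U).$$

After shrinking $U$, for large $N$ every $w$ whose image $\Phi w$ has its profile in $U$ satisfies $\mathcal F<\mathcal G+\epsilon$. Otherwise, compactness of $X$ would give a sequence contradicting Lemma 1. Cover $X$ by finitely many such $U$ and choose a common $k$. Then $Z_N\le Ce^{3\epsilon N}Z'_{N+k}$ for all large $N$. The same argument with $\Phi^{-1}$ gives the opposite inequality, and (9) follows.

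Consider next axial fields, and let $W\to0$ at fixed $N$. The law of the coordinates $x_k$ of the interpolation points does not depend on $W$. Order them as $x_1<\dots<x_K$, and let $w_k$ be the prescribed values. We seek the interpolant in the form

$$w(z)=r_0+\sum_{j=1}^N\frac{r_jz}{z-c_jz_{2j}} .$$

The equations $w(z_k)=w_k$ are holomorphic in the ratios $z_k/z_{k+1}$, which tend to zero. At zero ratio they almost surely have the nondegenerate solution

$$r_0=w_1,\qquad r_j=w_{2j+1}-w_{2j-1},\qquad c_j=\frac{w_{2j}-w_{2j+1}}{w_{2j}-w_{2j-1}} .$$

By the implicit function theorem, the true coefficients converge to these values. Hence $w\to w_{2j+1}$ between $x_{2j}$ and $x_{2j+2}$. As a function of $z/z_{2j}$, $w$ tends to a Möbius map, so one unit of charge collects at each $x_{2j}$.

The limit is thus a chain of $N+1$ domains with independent uniform spins. The variable $\ell=(1+\tanh x)/2$ is uniform on $[0,1]$, and the walls $\ell_j$ are the even order statistics of $K$ uniform points. With $\ell_0=0$ and $\ell_{N+1}=1$, we find

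$$\begin{gathered}
Z_N(0)=\frac{K!}{N^K}\int_{0<\ell_1<\dots<\ell_N<1}\prod_{j=0}^N\Gamma(\ell_j,\ell_{j+1})\prod_{j=1}^Ne^{\mu(\ell_j)}N\,d\ell_j,\\
\Gamma(\ell,\ell')=N(\ell'-\ell)\,\frac{\sinh\big(N\int_\ell^{\ell'}h\big)}{N\int_\ell^{\ell'}h}.
\end{gathered}\tag{10}$$

To evaluate (10), extend the fields as constants beyond $\ell=1$, take $q$, $p$ and $\rho$ from (6), and define

$$\gamma_N(\ell,\ell')=qe^{\mu(\ell)}\,\Gamma(\ell,\ell')\exp\Big(-N\int_\ell^{\ell'}p\Big).$$

Then

$$Z_N(0)=K!\,N^{-K}q^{-N-1}e^{-\mu(0)}e^{N\int_0^1p}\,Y_N,\qquad Y_N=\int\prod_{j=0}^N\gamma_N(\ell_j,\ell_{j+1})\prod_{j=1}^N N\,d\ell_j .$$

Since $p-h$ has a positive lower bound, $\gamma_N(\ell,\ell+u/N)\le Cue^{-cu}$. Uniformly in $\ell$ and locally uniformly in $u$, this kernel tends to $qe^\mu h^{-1}\sinh(hu)\,e^{-pu}$. The limit has mass $qe^\mu/(p^2-h^2)=1$ and mean $1/\rho(\ell)$. In particular, $Y_N\le e^{o(N)}$.

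For the lower bound, normalize $\gamma_N$ to a Markov kernel, at a total cost $e^{o(N)}$. Its steps have mean $(1+o(1))/N\rho(\ell)$ and variance $O(N^{-2})$. By Doob's and Gronwall's inequalities, $\ell_{\lfloor\tau N\rfloor}$ converges in probability to the solution of $d\ell/d\tau=1/\rho$, which reaches $1$ at $\tau=1$.

Stop the chain at $\tau=1-\epsilon$. Confine the remaining walls to windows of width $c/N$ about equally spaced positions, with $c$ small. Each remaining step then contributes at least a fixed positive factor, so $Y_N\ge e^{-C\epsilon N-o(N)}$. Stirling's formula now gives $f_N(0)\to f_*$.

By (9), $f^\pm(W)$ is independent of $W$. By Lemma 3, it lies within $CW^{1/3}$ of $f_*$. This proves (a) for axial fields on the round sphere.

General fields are reached by rearrangement. By Moser's theorem¹³ and (9), we may assume that $A=B_1$ and $\vec h=|\vec h|\hat e_z$. Cut the sphere along finitely many parallels and meridians into cells on which the fields vary by less than $\epsilon$. Choose a smooth closed disc inside each cell, so that the discs cover everything outside a thin neighborhood $\mathcal N$ of the cuts. Also slice the sphere into axial bands with the same areas as the cells. Inside each band, choose a disc with the same area as the disc in the corresponding cell.

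An isotopy carries the first family of discs to the second, and its end map $\psi$ can be made area preserving. To see this, note that $\psi^*A-A$ has zero integral over each disc. It therefore has a primitive that vanishes along their boundaries, and Moser's correction preserves the discs. Consequently there are axial fields, obeying the original bounds, whose pull-backs by $\psi$ are within $\epsilon$ of the given fields outside $\mathcal N$. By (9), part (a) holds for these pull-backs.

The two functionals $\mathcal F$ differ by at most $2\epsilon+CA(\mathcal N)+C\rho(\mathcal N)$. For $\vec h=0$, the axial result reads $f_*=2\ln\int e^{\mu/2}dA$. Apply it to a high, narrow bump $\mu$ about each cutting circle. The exponential Chebyshev inequality shows that, for any $\Lambda$, we have $P_N(\rho(\mathcal N)>\epsilon)\le e^{-\Lambda N}$ for large $N$ once $\mathcal N$ is thin enough. Since $\mathcal F$ is bounded, this event is negligible. As $f_*$ is continuous under bounded convergence in measure, (a) follows in general.

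We turn to (b). The minimum in (4) is unique and nondegenerate in $\ln q$, so $f_*$ is Gateaux differentiable in $(\vec h,\mu)$. We use the abstract Gärtner–Ellis theorem.¹⁴ It states that an exponentially tight family on a locally convex space, whose limiting logarithmic moment generating functional is finite and Gateaux differentiable, obeys a large deviation principle. The rate is the Legendre transform of that functional. Exponential tightness holds here because $X$ is compact.

To identify the transform, write (5) as

$$\mathcal I=2\sup_{\phi\in C(\Sigma)}\Big[1+\int\phi\,d\rho-\int e^\phi\sqrt{1-|\vec m|^2}\,dA\Big].$$

This shows that $\mathcal I$ is convex and lower semicontinuous. Pointwise, we also have

$$\vec h\cdot\vec m+\rho\Big(\mu+\ln\frac q4+2\Big)-\rho\ln\frac{\rho^2}{1-|\vec m|^2}\le\vec h\cdot\vec m+\sqrt{qe^\mu(1-|\vec m|^2)}\le p,$$

with equality throughout only at (6). Thus $\max(\mathcal F-\mathcal I)=f_*$, and the maximizer is unique. Convex duality identifies the rate as $\mathcal I$, and tilting by $e^{N\mathcal F}$ gives the concentration. This proves (b).

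Finally, $\Phi$ conserves the total magnetization exactly, so in a uniform field $Z_N$ equals (10) for every $A$ and $N$. With $H=Nh$, this is $K!$ times the $(N+1)$-fold convolution of $\sinh(H\ell)/H$, evaluated at $\ell=1$. The convolution has Laplace transform $(\lambda^2-H^2)^{-N-1}$. Expanding in $H$ gives

$$Z_N=\sum_{j\ge0}\binom{N+j}{j}\frac{K!\,H^{2j}}{(K+2j)!}\ \propto\ H^{-N-1/2}I_{N+1/2}(H).\tag{11}$$

Its logarithmic derivative is (7). ∎

***Quantum Hall Effect.*** Near unit filling, skyrmion number is electric charge,¹⁵ so a smooth electrostatic potential energy $U(\vec r)$ enters as $\mu=-U/k_BT$. Eliminating $q$ from (6) gives $1-|\vec m|^2=2\rho|\vec m|/|\vec h|$. Equation (1) therefore holds at every point, with the local values of $n_S$ and $E_Z$. The theorem also determines how the skyrmions distribute themselves:

$$n_S(\vec r)\propto e^{-U/2k_BT}\sqrt{1-|\vec m|^2},\qquad |\vec m|^{-2}-1\propto E_Z^{-2}\,e^{-U/k_BT}.\tag{12}$$

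The second relation ties the local Knight shift to the local potential. The first interpolates between the barometric law of particles of charge one half, in the Curie regime, and that of unit charges, near saturation.

For a small longitudinal perturbation of zero mean about a uniform state, Eq. (6) gives

$$\frac{\delta n_S}{n_S}=\frac{1+m^2}2\,\delta\mu-m^2\,\frac{\delta h}h,\qquad\frac{\delta m}m=(1-m^2)\Big(\frac{\delta h}h-\frac{\delta\mu}2\Big).\tag{13}$$

Skyrmions leave the regions of strong Zeeman field. As a result, the response to a modulated field exceeds the frozen-density value obtained from (1) by a factor $1+m^2$, which approaches two at low temperature.

In zero field, Eq. (11) gives the sum rule $\iint\langle\vec m(\vec r)\cdot\vec m(\vec r\,')\rangle\,dA\,dA=3/(2N+3)$. The integrated spin correlation thus tends to the area $3/2n_S$. This confirms, in integrated form, the correlation scale proposed in Ref. 4.

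A weak interaction of macroscopic range can also be included. Add $-\frac12\iint\mathcal U\,d\rho\,d\rho$ to $\mathcal F$, with $\mathcal U$ continuous. By part (b) and Varadhan's lemma,¹⁴ $f_N$ again tends to $\max(\mathcal F-\mathcal I)$. On the round sphere, a rotation-invariant positive-definite $\mathcal U$ is minimized by uniform $\rho$, so it leaves (1) unchanged in a uniform field.

To summarize, the holomorphic skyrmion gas has the exact local entropy (5), which fixes its equilibrium in all slowly varying fields. These statements concern the ensemble (3). Like Eq. (1), it omits the spin waves above the lowest Landau level. They are expected to be frozen out when $k_BT$ lies well below the level spacing,⁵ whereas in a strictly classical theory they contribute a determinant¹⁶ that we have not included. Coulomb correlations on the scale of the skyrmion spacing are also omitted. Reference 4 listed fluctuations about the saddle point as one possible reason why (1) overestimates the measured Knight shift.¹⁷ The theorem shows that fluctuations within the holomorphic manifold give no such correction.

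## Appendix

We now prove the three lemmas. The transport is Moser's construction,¹³ and the basic estimate is of Bochner–Kodaira–Hörmander type.¹⁸

*The flow.* Let $v$ generate $\psi_t$. The tangent space of $\mathcal R_N$ is the space $\mathcal H$ of holomorphic sections of $\vec m^*TS^2$. Let $\Pi$ be the orthogonal projection onto $\mathcal H$ in $L^2(A_t)$. Cartan's formula gives $\dot\omega_t=d\alpha_t$, where

$$\alpha_t(\delta\vec m)=\int\sigma(\partial_v\vec m,\delta\vec m)\,dA_t=\omega_t(\Pi\,\partial_v\vec m,\delta\vec m).$$

The flow $\dot{\vec m}=-\Pi\,\partial_v\vec m$ therefore transports $\omega_t$. In the co-moving frame it reads

$$\partial_t(\vec m\circ\psi_t)=s\circ\psi_t,\qquad s=(1-\Pi)\,\partial_v\vec m .\tag{A1}$$

The tangential part of a constant vector lies in $\mathcal H$. Hence $\int s\,dA_t=0$, and the total magnetization is conserved.

Since $\mathcal R_N$ is not compact, we must check that almost no trajectory escapes. In this step, constants may depend on $N$. Write $w=g_1/g_2$ with homogeneous polynomials evaluated on unit spinors, and set

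$$G_t=2N\int\ln(|g_1|^2+|g_2|^2)\,dA_t-\ln|\mathrm{Res}(g_1,g_2)|^2 .$$

This is unchanged by a common rescaling of $g_1$ and $g_2$. For normalized coefficients, the integrand is bounded in every $L^r$ with $r<\infty$. The densities of $A_t$ and $\partial_tA_t$ lie in some $L^{r'}$ with $r'>1$. Thus $G_t$ is proper and bounded below, and $\partial_tG_t$ is bounded.

Up to a constant factor, $G_t$ is a Kähler potential for $\omega_t$, so its Laplacian is constant. Integrating against $(L-G_t)_+$ gives $\int_{G_t<L}|\nabla G_t|^2\le CL$ for large $L$. The speed of the flow is at most $\|\partial_v\vec m\|\le C$.

An escaping trajectory that starts in $\{G<L\}$ must cross from $L$ to $2L$. Because the flow preserves volume, such trajectories have measure at most

$$CL^{-1}\int dt\int_{G_t<2L}\big(1+|\nabla G_t|\big)=O(L^{-1/2}).$$

Letting $L\to\infty$ shows that $\Phi$ is defined almost everywhere and carries $P_N$ to $P_N'$.

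*A bound uniform in $N$.* Take $A_t=B_W$ first, and write $d\lambda=dx\,dy/4\pi W$. On tangent fields $T\perp\vec m$, let $iT=\vec m\times T$, and let $D_x,D_y$ be the covariant derivatives. Holomorphy means $\partial_y\vec m=i\partial_x\vec m$. With $b=|\partial_x\vec m|^2$, we have $[D_x,D_y]=-ib$ and $\int b\,dx\,dy=4\pi N$.

Put $D=D_x-iD_y$. The normal components of $\partial_xT$ and $\partial_y(iT)$ are equal, so as vectors in $\mathbb R^3$

$$DT=\partial_xT-\partial_y(\vec m\times T).\tag{A2}$$

For a smooth compactly supported tangent field $S$, and $\kappa=-\tanh x$, define

$$s[S]=a^{-1}D(\sqrt a\,S)=a^{-1/2}\big[D_x-i(D_y+i\kappa)\big]S .$$

Since $[D_x,D_y+i\kappa]=-i(b+a)$, integration by parts gives

$$\|s[S]\|^2=Q(S):=\int\Big[|D_xS|^2+|(D_y+i\kappa)S|^2+(b+a)|S|^2\Big]d\lambda .\tag{A3}$$

A section orthogonal to all $s[S]$ is holomorphic on the cylinder. For $W\le1$, square integrability removes its singularities at the two ends, so it lies in $\mathcal H$. Every $s\perp\mathcal H$ is therefore $s[S]$ for some $S$ in the completion with respect to $Q$.

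Now let $s$ be given by (A1). The section $\partial_x\vec m$ is holomorphic, so $(D_x+iD_y)\partial_v\vec m=\beta\,\partial_x\vec m$ with $\beta=(\partial_x+i\partial_y)(v_x+iv_y)$. For all $S'$ in the completion,

$$Q(S,S')=-\int\sqrt a\,(\beta\,\partial_x\vec m)\cdot S'\,d\lambda .\tag{A4}$$

Taking $S'=S$ and using $\int a\,d\lambda=1$ gives $\|s\|\le\sup|\beta|$. For the spindles, $v=x\partial_x$ and $\beta=1$.

For a smooth isotopy, $|\beta|$ is bounded because it is independent of the conformal coordinate. Moreover, $A_t$ is comparable to $B_1$, and $\|s\|$ is the distance from $\partial_v\vec m$ to $\mathcal H$. Hence again $\|s\|\le C$. The section $s\,dA_t/dB_1$ is orthogonal to $\mathcal H$ in $L^2(B_1)$, so the representation applies to it.

For both kinds of deformation, we conclude that

$$s=\chi\,(D+\kappa)S,\qquad \|s\|^2+Q(S)\le C .\tag{A5}$$

Here $\chi$ is a smooth positive function on the cylinder, and neither $\chi$ nor $C$ depends on $N$ or on the texture.

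*Proof of Lemma 1.* We work in the co-moving frame. For a smooth $\phi$ that is constant near $z=0$ and near $z=\infty$,

$$\frac d{dt}\int\phi\,d\rho=-\frac1{4\pi N}\int d\phi\wedge\sigma(s,d\vec m).\tag{A6}$$

By the Cauchy–Schwarz inequality this is $O(N^{-1/2})$. Such $\phi$ are dense in $C(\Sigma)$, so the limiting density is conserved.

By (A5), the paths $\vec m_N(t)$ are uniformly Lipschitz in $L^2$. A subsequence thus converges weakly, for every $t$, to a Lipschitz path $\vec m(t)$. Fix $t$, and use the conformal coordinates at that time.

As $\mathbb R^3$-valued functions, both $S_N$ and $Y_N=\vec m_N\times S_N$ have squared gradient $|D_xS_N|^2+|D_yS_N|^2+b|S_N|^2$. By (A3) and (A5), they are bounded in $H^1_{\rm loc}$. Any subsequence therefore has a further subsequence along which they converge strongly in $L^2_{\rm loc}$, to $S$ and $Y$.

Strong convergence gives $|Y|=|S|$. Combined with the weak convergence of $\vec m_N$, it also gives $Y=\vec m\times S$. Hence $S=Y=0$ almost everywhere on $\{|\vec m|<1\}$, and their gradients vanish almost everywhere on that set too. By (A2) and (A5), $s_N(t)$ tends weakly to zero on $\{|\vec m(t)|<1\}$.

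This holds for each $t$. Dominated convergence in $t$ then gives $\partial_t\vec m=0$ almost everywhere on the space-time set $\{|\vec m|<1\}$. On the level set $\{|\vec m|=1\}$, we have $\partial_t|\vec m|^2=0$ almost everywhere. So $|\vec m|$ is independent of $t$. ∎

*Proof of Lemma 2.* Using Euler angles, it suffices to treat a rotation about a fixed axis, $w\mapsto e^{i\theta(z)}w$ with $\theta$ measurable. We imitate it by multiplying $w$ by a random rational function $g$ of fixed degree $k$. For any $\delta>0$ and all large $k$, we can arrange the following:

1. The value $g(\infty)$ is fixed, finite and nonzero. The list $\zeta'\in\mathbb C^{2k}$ of zeros and poles has a bounded, compactly supported density.
2. Almost surely, $\int\min(1,|g-e^{i\theta}|)\,dA<\delta$.
3. We have $\sup_z\mathbb E\,\big|\ln|g(z)|\big|<\delta$.

To construct $g$, first approximate $\theta$ in measure, so that it is smooth and supported in the interior of a disc $\Omega$. Choose $\eta$ so that translations by at most $\eta$ change $\theta$ by much less than $\delta$. Riemann sums in the Cauchy–Pompeiu formula for $e^{i\theta}-1$ give, for any small $r$, a rational function $g_0$ with error $\varepsilon=|g_0-e^{i\theta}|$ such that $\int_\Omega\varepsilon\,d^2z\le r^2$ and $\varepsilon\le r^2$ outside $\Omega$.

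Put $g=g_0+re^{i\varphi}$. Then $\ln^+|g|\le r+\varepsilon$, while the average of $\ln|g|$ over $\varphi$ is $\ln\max(|g_0|,r)\ge-\varepsilon/r$. For some $\varphi$, therefore, $\int_\Omega\big|\ln|g|\big|\,d^2z=O(r)$.

Add coincident zero–pole pairs to reach $k$ of each. Translate all zeros and poles by one vector, uniform in the disc of radius $\eta$. Then displace each of them independently and uniformly within a much smaller disc. For $r$ small enough, properties 1–3 hold.

Let $O$ be a global spin rotation, drawn from Haar measure restricted to a small neighborhood of the identity. We claim that, for suitable $U$, small $\delta$ and large $N$, the map $g\cdot(Ow)$ has its profile in $V$ whenever $w$ has its profile in $U$.

For the magnetization this follows from property 2, since the spins of $gw$ and $e^{i\theta}w$ differ by at most $2\min(1,|g-e^{i\theta}|)$. For the density, use

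$$N\rho=\sum_{\rm poles}\delta_{\rm pole}+\frac1{4\pi}\nabla^2\ln(1+|w|^2).$$

Multiplication by $g$ adds $k$ poles and changes the logarithm by at most $2\big|\ln|g|\big|$. Smooth averages of $\rho$ thus change by $O(1/N)$, and the claim follows.

It remains to compare probabilities. Parametrize $w$ by $\ln w(\infty)$ and the list $\zeta\in\mathbb C^{2N}$ of its zeros and poles. The Jacobian of the values $\ln w(z_k)$ is a Cauchy determinant with one constant column. By the interpolation description of $P_N$, the joint density of these parameters and the points $z_k$, relative to Lebesgue measure and $A^{\otimes K}$, is

$$F_N=\frac1{N!^2}\,\frac{|\Delta(z)\Delta(\zeta)|^2}{\prod_{l,j}|z_l-\zeta_j|^2}\prod_{l=1}^K\frac1{4\pi\cosh^2\ln|w(z_l)|},\tag{A7}$$

where $\Delta$ is the Vandermonde product.

Append $\zeta'$ to $\zeta$, and append to the $z_l$ a list $z'$ that is an independent copy of $\zeta'$. Let $\nu$ be the joint density of $(\zeta',z')$ relative to the same reference measures; it is bounded. In $F_{N+k}/F_N$, the Cauchy factors that mix old and new points are

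$$\prod_{j=1}^{2k}\left|\frac{\Psi(z_j')}{\Psi(\zeta_j')}\right|^2,\qquad\Psi(u)=\frac{\prod_l(u-z_l)}{\prod_j(u-\zeta_j)} .$$

Their logarithm has mean zero, because $z'$ and $\zeta'$ have the same law. The Cauchy factors involving only new points have a finite mean logarithm, independent of $N$. Since $\ln\cosh$ is 1-Lipschitz, property 3 gives

$$\mathbb E\ln\frac{F_{N+k}}{\nu F_N}\ge-2K\delta-2k\ln(N+k)-C-2\sum_j\mathbb E\,\big|\ln|w(z_j')|\big| .$$

Replace $w$ by $Ow$, which preserves $P_N$. Averaging over $O$ bounds the last sum by a constant independent of $w$, because $O\vec m$ has a bounded density on $S^2$.

Now integrate $F_{N+k}$ over the configurations just constructed and apply Jensen's inequality. This gives

$$P_{N+k}(V)\ge e^{-4\delta N-O(\ln N)}P_N(U).$$

Taking $\delta<\epsilon/5$ completes the proof. ∎

*Proof of Lemma 3.* We follow $\mathcal F$ along the spindle flow, for which $Q(S)\le1$. By (A6), its $\mu$ term changes at a rate $O(\sqrt{W/N})$. By (A2), its $h$ term changes at the rate $-\int\sqrt a\,h'(x)S_z\,d\lambda$. Since $h'$ has compact support and $W=e^{-t}$, it suffices to prove

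$$\Big(\int a|S|^2d\lambda\Big)^{1/2}\le CW^{1/3}.\tag{A8}$$

Test (A4) with the truncation $S'=(1-\delta/|S|)_+S$. Each term of $Q(S,S')$ is nonnegative, so

$$\int a\,(|S|-\delta)_+^2\,d\lambda\le\frac12\int\sqrt a\,|J(x)|\,dx,\qquad J=\overline{\partial_y\vec m\cdot iS'} .$$

The bar denotes the average over a circle of fixed $x$, which has length $L=2\pi W$.

Put $E(x)=\overline{|D_yS|^2+b|S|^2}$. On the circle, both $|S|$ and the $\mathbb R^3$-valued function $iS'$ oscillate by at most $L\sqrt E$. We claim that $|J|\le2LE/\delta$. There are three cases.

- If $|S|\le\delta$ on the whole circle, then $J=0$.
- If $L\sqrt E>\delta/2$, then $|J|\le\sqrt E\le2LE/\delta$.
- Otherwise $|S|\ge\delta/2$ on the whole circle, so $\bar b\le4E/\delta^2$. Because $\overline{\partial_y\vec m}=0$, we may subtract a constant from $iS'$. This gives $|J|\le\bar b^{1/2}L\sqrt E\le2LE/\delta$.

The $D_x$ and $a$ terms of $Q(S)\le1$ imply $\overline{|S|^2}\le C(1+|x|)$. Together with $|\kappa|\le1$, this yields $\int\sqrt a\,E\,dx\le C$. The left side of (A8) is therefore at most $\delta+C\sqrt{W/\delta}$, and the choice $\delta=W^{1/3}$ proves (A8). ∎

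## References

1. A.A. Belavin and A.M. Polyakov, JETP Lett. **22**, 245 (1975).
2. A.H. MacDonald, H.A. Fertig and L. Brey, Phys. Rev. Lett. **76**, 2153 (1996).
3. B. Douçot, D.L. Kovrizhin and R. Moessner, arXiv:1601.04645.
4. J.P. Rodriguez, Phys. Rev. B **54**, R8345 (1996); arXiv:cond-mat/9607183.
5. J.P. Rodriguez, arXiv:cond-mat/9611152.
6. N.S. Manton, Nucl. Phys. B **400**, 624 (1993).
7. J.M. Baptista, arXiv:1003.1296.
8. J.M. Speight, arXiv:1003.5556.
9. C.-C. Liu, arXiv:1504.01021.
10. N.M. Romão, J. Phys. A **38**, 9127 (2005).
11. J.J. Duistermaat and G.J. Heckman, Invent. Math. **69**, 259 (1982).
12. M. Eto *et al.*, arXiv:hep-th/0703197.
13. J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).
14. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, New York, 1998), Corollary 4.6.14 and Theorem 4.3.1.
15. S.L. Sondhi, A. Karlhede, S.A. Kivelson and E.H. Rezayi, Phys. Rev. B **47**, 16419 (1993).
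16. V.A. Fateev, I.V. Frolov and A.S. Schwarz, Nucl. Phys. B **154**, 1 (1979); B. Berg and M. Lüscher, Commun. Math. Phys. **69**, 57 (1979).
17. S.E. Barrett, G. Dabbagh, L.N. Pfeiffer, K.W. West and R. Tycko, Phys. Rev. Lett. **74**, 5112 (1995).
18. L. Hörmander, Acta Math. **113**, 89 (1965).
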